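\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\sY}{\mathscr Y}
\newcommand{\tL}{\widetilde L}
\newcommand{\sM}{\sqrt M}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sharp particle regularity for the NS-VFP system]
{Sharp particle regularity for global well-posedness and the inviscid limit of the compressible Navier-Stokes-Vlasov-Fokker-Planck system}
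\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the compressible Navier-Stokes-Vlasov-Fokker-Planck system near equilibrium in $\R^d$, $d\ge1$, with a general density-dependent friction coefficient. We determine exactly how regular the particle distribution must be for global well-posedness to hold uniformly in the viscosity $\mu\in[0,1]$. Suppose that the fluid data have regularity $\dot B^{d/2+1}_{2,1}$, and that the particle data have $d/2+s$ derivatives in space and $\beta\ge0$ derivatives in velocity. Small data yield unique global solutions with uniform Lipschitz bounds on the fluid if and only if $s\ge0$, $6s+2\beta\ge1$ and $(s,\beta)\ne(0,1/2)$. Earlier results required $s\ge1$. At low frequencies we assume smallness only in $\dot B^{d/2-1}_{2,\infty}$. In the whole admissible range, we also prove that the inviscid limit holds globally in time at the exact rate $\mu$, and that the solutions decay at the rates of the heat equation.
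\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sprays, aerosols and sediments are often described by a kinetic equation for the particles, coupled to the equations of a carrier fluid. We study the compressible Navier-Stokes-Vlasov-Fokker-Planck (NS-VFP) system in $\R^d$, $d\ge1$:
\begin{equation}\label{S0}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)-\mu\Delta_\nu u=\kappa(\rho)\int_{\R^d}(v-u)F\dd v,\\
&\partial_tF+v\cdot\nabla F+\kappa(\rho)\dv_v[(u-v)F-\nabla_vF]=0.
\end{aligned}\right.
\end{equation}
The unknowns are the fluid density $\rho(t,x)$, the fluid velocity $u(t,x)$ and the particle distribution $F(t,x,v)$. The viscosity is $\mu\in[0,1]$, and $\Delta_\nu=\Delta+\nu\nabla\dv$ with a fixed $\nu\ge0$. The pressure $P$ and the friction coefficient $\kappa$ are smooth on $(0,\infty)$, with $P'>0$, $\kappa>0$ and $\kappa(1)=1$. For $\mu=0$, \eqref{S0} is the Euler-VFP system.

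The choice $\kappa=\rho$, $\nu=0$ is the model of Li, Ni and Wang \cite{LNW}. The choice $\kappa=1$, $\nu=2$ is the vanishing viscosity family of Li and Shou \cite{LS}. In both works, the estimates that are uniform in $\mu$ require as many spatial derivatives of the particles as of the fluid. We show that fewer are needed, and we find the exact number.

\subsection{Previous results on fluid-particle systems}
For fixed $\mu>0$, Mellet and Vasseur \cite{MV} constructed global weak solutions. Classical solutions near equilibrium were obtained by Chae, Kang and Lee \cite{CKL} for $\kappa=1$, and by Li, Mu and Wang \cite{LMW} for $\kappa=\rho$. For $\mu=0$ and $\kappa=1$, small global solutions are due to Duan and Liu \cite{DL}; see \cite{CDM,Ni} for the incompressible case. An inviscid limit at the rate $\mu^{1/2}$ was proved in \cite{LWW}.

Two recent papers are closest to this one. Li, Ni and Wang \cite{LNW} treated $d=3$ and $\kappa=\rho$. They proved global well-posedness uniformly in $\mu$ for fluid perturbations small in $H^3$ and particle perturbations small in $H^3_{x,v}$. They also obtained a global error bound $O(\mu)$ in $H^1\times H^1_{x,v}$, and heat-like decay up to first derivatives. Li and Shou \cite{LS} then treated $d\ge2$ and $\kappa=1$, with all unknowns small in $\dot B^{d/2-1}_{2,1}\cap\dot B^{d/2+1}_{2,1}$ and without velocity derivatives. They proved uniform global well-posedness, an error bound $O(\mu)$ in $\dot B^{d/2-1}_{2,1}$, and heat-like decay up to order $d/2+1$.

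\subsection{Main results}
Let $M=(2\pi)^{-d/2}e^{-|v|^2/2}$ and $c_*=\sqrt{P'(1)}$. Write $\rho=1+\varrho$ and $F=M+\sM f$, and set
\[
a=\int f\sM\dd v,\qquad b=\int fv\sM\dd v,\qquad A=\nabla_v+\frac v2,\qquad A^*=-\nabla_v+\frac v2 .
\]
The linearized Fokker-Planck operator is $\cL=-A^*\cdot A$. With $\K=\partial_t+v\cdot\nabla-\cL$ and $\kappa=\kappa(\rho)$, the perturbation $U=(\varrho,u,f)$ solves
\begin{equation}\label{S1}
\left\{\begin{aligned}
&\partial_t\varrho+\dv(\rho u)=0,\\
&\partial_tu+u\cdot\nabla u+\frac{P'(\rho)}\rho\nabla\varrho-\frac\mu\rho\Delta_\nu u=\frac\kappa\rho(b-u-au),\\
&\K f=A^*\cdot\big(\kappa u(\sM+f)-(\kappa-1)Af\big),\\
&U|_{t=0}=U_0=(\varrho_0,u_0,f_0).
\end{aligned}\right.
\end{equation}

Let $g_j=\dot\Delta_jg$, $j\in\mathbb Z$, be the dyadic blocks in $x$, and let $\|\cdot\|$ be the norm of $L^2_x$ or $L^2_{x,v}$. The norm of $\dot B^\sigma_{2,r}$ is the $\ell^r$ norm of $(2^{j\sigma}\|g_j\|)_j$. With $\lambda_j=\max\{1,2^j\}$, define
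\[
\|g\|_{\B_s}=\sum_j2^{jd/2}\lambda_j^s\|g_j\|,\qquad \|f\|_{\B_{s,\beta}}=\|(1-\cL)^{\beta/2}f\|_{\B_s}.
\]
Thus $\B_s=\dot B^{d/2}_{2,1}\cap\dot B^{d/2+s}_{2,1}$ for $s\ge0$, while $\beta$ counts derivatives and moments in $v$. We measure the data by
\[
\N_{s,\beta}(U_0)=\|U_0\|_{\dot B^{d/2-1}_{2,\infty}}+\|(\varrho_0,u_0)\|_{\B_1}+\|f_0\|_{\B_{s,\beta}} .
\]
The admissible exponents form the set
\[
\Omega=\{(s,\beta):\ s\ge0,\ \beta\ge0,\ 6s+2\beta\ge1\}\setminus\{(0,\tfrac12)\}.
\]
Strong solutions are defined in Section \ref{ss:not}. Our first result is global well-posedness for the NS-VFP and Euler-VFP systems.

\begin{thm}\label{T1}
Let $d\ge1$ and $(s,\beta)\in\Omega$. There are $\eps_0,C>0$, independent of $\mu\in[0,1]$, with the following property. If $\N_0:=\N_{s,\beta}(U_0)\le\eps_0$, then \eqref{S1} has a unique global strong solution, and for all $t\ge0$,
\begin{align*}
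\|U(t)\|_{\dot B^{d/2-1}_{2,\infty}}+(1+t)^{\frac12}\|U(t)\|_{\dot B^{d/2}_{2,1}}+(1+t)\|(\varrho,u)(t)\|_{\dot B^{d/2+1}_{2,1}}&\le C\N_0,\\
\|f(t)\|_{\B_{\min\{s,1\}}}+\|\min\{t,t^2\}f(t)\|_{\dot B^{d/2+1}_{2,1}}&\le C\N_0 .
\end{align*}
Moreover $\rho\ge\frac12$, and $F\ge0$ if $F|_{t=0}\ge0$.
\end{thm}

The second result gives Lipschitz dependence on the data and on the viscosity, and hence the inviscid limit.

\begin{thm}\label{T2}
Let $Y=\dot B^{d/2-1}_{2,\infty}$, or let $d\ge2$ and $Y=\dot B^{d/2-1}_{2,1}$. If $U,U'$ are solutions from Theorem \ref{T1} with viscosities $\mu,\mu'$ and data in $Y$, then
\begin{equation}\label{lip}
\sup_{t\ge0}\|(U-U')(t)\|_Y\le C\|U_0-U_0'\|_Y+C|\mu-\mu'|\,\N_{s,\beta}(U_0').
\end{equation}
The solutions $U^\mu$ with a common datum also satisfy $\sup_{t\ge0}\|(U^\mu-U^0)(t)\|_{\dot B^{d/2}_{2,1}}\le C\N_0\mu^{1/2}$. Unless the inviscid velocity $u^0$ vanishes identically,
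\begin{equation}\label{lower}
\liminf_{\mu\to0}\ \mu^{-1}\sup_{t\ge0}\|(U^\mu-U^0)(t)\|_Y>0.
\end{equation}
\end{thm}

Faster decay holds under a low-frequency assumption, which involves no further smallness. Put $\mathbf Pf=(a+b\cdot v)\sM$.

\begin{thm}\label{T3}
In Theorem \ref{T1}, suppose that $U_0\in\dot B^\sigma_{2,\infty}$ with $-\frac d2\le\sigma\le\frac d2-1$. Put $\N_\sigma=\N_0+\|U_0\|_{\dot B^\sigma_{2,\infty}}$. Then, for $t\ge1$ and uniformly in $\mu$,
\begin{align}
\|U(t)\|_{\dot B^l_{2,1}}&\le C_{l,\sigma}\N_\sigma\, t^{-\frac{l-\sigma}2},&&\sigma<l\le\tfrac d2+1,\label{dec1}\\
\|(b-u,\{\mathbf I-\mathbf P\}f)(t)\|_{\dot B^l_{2,1}}&\le C_{l,\sigma}\N_\sigma\, t^{-\frac{l-\sigma}2-\frac12},&&\sigma<l\le\tfrac d2.\label{dec2}
\end{align}
\end{thm}

Finally, the set $\Omega$ cannot be enlarged.

\begin{thm}\label{T4}
Let $d\ge1$, $\mu=0$, $\beta\ge0$ and $(s,\beta)\notin\Omega$. For all $K\ge1$ and $\eps>0$, there are $t_*\in(0,\eps)$ and a Schwartz function $f_0$, compactly supported in $v$, such that
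\[
M+\sM f_0\ge0,\qquad \N_{s,\beta}(0,0,f_0)\le\eps,
\]
and no strong solution of \eqref{S1} on $[0,t_*]$ with datum $(0,0,f_0)$ satisfies $\|\nabla(\varrho,u)\|_{L^\infty([0,t_*]\times\R^d)}\le K$. In particular, Theorem \ref{T1} is false for such $(s,\beta)$.
\end{thm}

\begin{rem}
The uniform theory of \cite{LS} corresponds to $(s,\beta)=(1,0)$. Theorem \ref{T1} allows $(\frac16,0)$, and also $(0,\beta)$ for every $\beta>\frac12$. It replaces $\dot B^{d/2-1}_{2,1}$ by the larger space $\dot B^{d/2-1}_{2,\infty}$, which contains $L^1$ when $d=1$ and $L^2$ when $d=2$. It also covers $d=1$ and every $\kappa$. For $d=3$, the smallness in $H^3\times H^3_{x,v}$ assumed in \cite{LNW} can be replaced by smallness in $H^{5/2+\epsilon}\times L^2_v(H^{5/3+\epsilon}_x)$, for any $\epsilon>0$.
\end{rem}

\begin{rem}
The upper bounds in Theorems \ref{T2} and \ref{T3} have the same rates as those of \cite{LS}. What is new there is the class of data and of models, together with the lower bound \eqref{lower}. For the model of \cite{LNW} and data in $L^q$, $1\le q\le2$, estimate \eqref{dec1} gives $\|\nabla^2U(t)\|\lesssim t^{-\frac32(\frac1q-\frac12)-1}$. This improves \cite[Theorem 1.4]{LNW} by a factor $t^{-1/2}$.
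\end{rem}

\begin{rem}
Our sharpness claim concerns the regularity of the particles in a theory that includes $\mu=0$. We make no such claim for the fluid index $\frac d2+1$. For a fixed $\mu>0$, rougher data are possible \cite{LS}.
\end{rem}

\subsection{Difficulties and strategies}
An inviscid fluid gains no derivatives. To keep $(\varrho,u)$ in $\B_1$, we therefore need $(a,b)\in L^1_t\B_1$, although $f_0$ may have a full derivative less. Three effects make up the difference.
\begin{itemize}
\item Velocity averaging \cite{GLPS} gains $\frac12$ derivative on $(a,b)$ in $L^2_t$.
\item Hypoellipticity (see \cite{Bou}) gains $\frac23$ derivative on $tf$.
\item A commuting vector field gains a further full derivative on $t(a,b)$, at the cost of one velocity derivative of $f_0$.
\end{itemize}
The third effect is phase mixing, and we use it in the manner of \cite{CLN}; see also \cite{HR} for the gain of a derivative in time-integrated averages. We prove the three gains for the equation with variable friction. The inequality $\|g\|_{L^1_t}^2\lesssim\|g\|_{L^2_t}\|tg\|_{L^2_t}$ then combines them and produces the set $\Omega$. The examples of Theorem \ref{T4} are thin beams of particles travelling at the speed of sound, which force an acoustic wave resonantly.

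For large times, the difficulty is that the quadratic friction terms contain no spatial derivative. In \cite{LS} they are removed by a normal form. We instead use the conservative variables, in which these terms are orthogonal to the collision invariants. The linear semigroup then supplies the missing derivative, as in the work of Bianchini, Hanouzet and Natalini \cite{BHN} on balance laws. The cross terms in our energy functionals come from \cite{SK,CDM,DL}, and their frequency localization follows \cite{Dan,CD}.

\subsection{Outline of the paper}
Section 2 contains notation and basic tools. Section 3 proves the smoothing estimates for the particles, and Section 4 the local theory. Section 5 gives the large-time estimates. Theorems \ref{T1}--\ref{T3} are proved in Section 6, and Theorem \ref{T4} in Section 7.

\section{Preliminaries}

\subsection{Notation}\label{ss:not}
Constants never depend on $\mu$. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2_v$, and $\widehat g$ for the Fourier transform in $x$. At a fixed frequency $\xi$, the symbol $\|\cdot\|$ denotes the norm in $L^2_v$. Elements of Besov spaces are assumed to satisfy $g=\sum_jg_j$ in $\mathcal S'$.

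Put $Z=\dot B^{d/2+1}_{2,1}$, so that $\B_1=\B_0\cap Z$. We use the norm of $Z$ only for functions in $\B_0$. Let $\sY$ be the family of spaces
\[
\dot B^\sigma_{2,\infty}\quad(-\tfrac d2\le\sigma\le\tfrac d2-1),\qquad \dot B^{d/2-1}_{2,1}\quad(\text{if }d\ge2),\qquad \B_0 .
\]
For any of these spaces $X$ and a time interval $I$, the Chemin-Lerner norm $\tL^p_IX$ is obtained by replacing $\|g_j\|$ with $\|g_j\|_{L^p(I;L^2)}$. We set
\begin{align*}
\|f\|_{E_I(X)}&=\|f\|_{\tL^\infty_IX}+\|Af\|_{\tL^2_IX},\\
\|(\varrho,u)\|_{E_I(X)}&=\|(\varrho,u)\|_{\tL^\infty_IX}+\sqrt\mu\,\|\nabla u\|_{\tL^2_IX},
\end{align*}
and $\|U\|_{E_I(X)}$ is the sum of the two. Membership in $E_I(X)$ includes the continuity in time of each block in $L^2$. We omit $I$ when it is clear.

A \emph{strong solution} is a distributional solution of \eqref{S1} such that, on each compact time interval $I$, we have $(\varrho,u)\in E_I(\B_1)$, $f\in E_I(\B_0)$ and $\inf\rho>0$. When two solutions are compared, $\delta g=g-g'$ denotes a difference.

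\subsection{Useful lemmas}
The $X$ norm of a sequence $(C_j)$ of functions is defined by putting $\|C_j\|$ in place of $\|g_j\|$.

\begin{lem}\label{Lprod}
We have
\begin{align}
\|gh\|_Y&\lesssim\|g\|_{\B_0}\|h\|_Y,&&Y\in\sY,\label{p1}\\
\|gh\|_X&\lesssim\|g\|_{\B_0}\|h\|_X+\|g\|_X\|h\|_{\B_0},&&X=Z\text{ or }X=\B_s,\ 0\le s\le1,\label{p2}\\
\|([\dot\Delta_j,g]\nabla h)_j\|_X&\lesssim\|g\|_Z\|h\|_X,&&X\in\sY\cup\{Z\}.\label{p3}
\end{align}
In \eqref{p1} and \eqref{p2}, either factor may take values in $L^2_v$. If $\Phi$ is smooth, $\Phi(0)=0$ and $g$ is small in $\B_0$, then $\|\Phi(g)\|_X\lesssim\|g\|_X$ for $X=\B_0,Z$. All these estimates hold in Chemin-Lerner norms, with H\"older's relation between the time exponents.
\end{lem}

\begin{proof}
The tame estimate \eqref{p2} and the composition estimate are classical; see \cite[Section 2.6]{BCD}. Since \eqref{p1} and \eqref{p3} include endpoints, we recall the argument. Write $h=\sum_kh_k$. In the commutator, split $g$ at frequency $2^{j-4}$ and treat the low part by the mean value formula. By Bernstein's inequality, $\|(gh)_j\|$ (for $e=0$) and $\|[\dot\Delta_j,g]\nabla h\|$ (for $e=1$) are bounded by a constant times
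\[
\|\nabla^eg\|_{L^\infty}\sum_{|k-j|\le5}\|h_k\|+\gamma_j\sum_{k\le j+5}2^{(k-j)(\frac d2+e)}\|h_k\|+\sum_{k>j+5}\gamma_k2^{(j-k)\frac d2}\|h_k\|,
\]
where $\gamma_j=2^{j(d/2+e)}\sum_{|l-j|\le9}\|g_l\|$ is summable. Multiplying by $2^{j\sigma}$ and taking the $\ell^r$ norm gives both estimates. The same computation applies with time norms or $L^2_v$ norms inside the blocks.
\end{proof}

Call $\mathcal Q(U)$ \emph{quadratic} if it is a finite sum of terms $\Phi(\varrho,u)g$, where $\Phi$ is smooth, $\Phi(0)=0$, and $g$ is one of $\varrho,u,u\sM,a,b,f,Af$. If $U,U'$ are small in $E_I(\B_0)$, Lemma \ref{Lprod} and Taylor's formula give
\begin{equation}\label{quad}
\|\delta\mathcal Q\|_{\tL^2_IX}\le C_{|I|}\|(U,U')\|_{E_I(\B_0)}\|\delta U\|_{E_I(X)}\qquad(X\in\sY,\text{ or }X=Z\text{ and }U'=0).
\end{equation}
If $Af$ does not occur in $\mathcal Q$, the same bound holds in $\tL^\infty_IX$, and also with all norms taken at a fixed time. We shall further use the interpolation inequality
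\begin{equation}\label{int}
\|g\|_{\dot B^{(1-\theta)\sigma_1+\theta\sigma_2}_{2,1}}\lesssim\|g\|_{\dot B^{\sigma_1}_{2,\infty}}^{1-\theta}\|g\|_{\dot B^{\sigma_2}_{2,\infty}}^\theta\qquad(\sigma_1<\sigma_2,\ 0<\theta<1)
\end{equation}
and its Chemin-Lerner version.

\subsection{Some properties of $\cL$}
We have $v=A+A^*$, $A\sM=0$ and $[A_k,A_l^*]=\delta_{kl}$. Hence $\|A^*g\|+\|vg\|\lesssim\|Ag\|+\|g\|$. The operator $-\cL$ is self-adjoint with spectrum $\{0,1,2,\dots\}$, and $\mathbf P$ projects onto its first two eigenspaces.

Let $S_\xi(t)=e^{t(\cL-iv\cdot\xi)}$, $\tau(t)=1-e^{-t}$ and $\phi(t)=\int_0^t\tau^2$. The following formulas express the classical Ornstein-Uhlenbeck kernel; for the operator norm, compare \cite{GM}.

\begin{lem}\label{LS}
For $t\ge0$,
\begin{gather}
\|S_\xi(t)\|_{L^2_v\to L^2_v}\le e^{-|\xi|^2(t-2\tanh(t/2))},\label{semi}\\
S_\xi(t)^*\sM=e^{-|\xi|^2\phi}e^{i\tau\xi\cdot v}\sM,\qquad S_\xi(t)^*(v\sM)=(e^{-t}v+i\tau^2\xi)\,S_\xi(t)^*\sM .\label{coh}
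\end{gather}
\end{lem}

\begin{proof}
The functions $e_\eta=e^{i\eta\cdot v}\sM$, $\eta\in\R^d$, span a dense subspace of $L^2_v$ and satisfy $-\cL e_\eta=(|\eta|^2+i\eta\cdot v)e_\eta$. Therefore
\[
S_\xi(t)^*e_\eta=\exp\Big(-\int_0^t|\eta(t')|^2\dd t'\Big)e_{\eta(t)},\qquad\eta(t)=e^{-t}\eta+\tau(t)\xi .
\]
This identity and its $\eta$-gradient at $\eta=0$ give \eqref{coh}. With $\theta=\tanh(t/2)$, we have $\eta(t)=e^{-t}(\eta+\theta\xi)+\theta\xi$ and
\[
\int_0^t|\eta(t')|^2\dd t'=\frac{1-e^{-2t}}2|\eta+\theta\xi|^2+(t-2\theta)|\xi|^2 .
\]
Comparison with the case $\xi=0$ yields $S_\xi(t)^*=e^{-(t-2\theta)|\xi|^2}e^{i\theta\xi\cdot v}e^{t\cL}e^{i\theta\xi\cdot v}$, which proves \eqref{semi}.
\end{proof}

\section{Smoothing Estimates for the VFP Equation}

We begin with constant coefficients. Time norms are taken over $[0,T]$.

\begin{lem}\label{Lkin}
Fix $j$, and let $f_j(0)\in L^2$ and $G_j,h_j\in L^2_tL^2$. The equation $\K f_j=A^*\cdot G_j+h_j$ has a unique solution in $L^2_tL^2$ with this initial value. It is continuous in time, and
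\begin{multline*}
\|f_j\|_{L^\infty_tL^2}+\|Af_j\|_{L^2_tL^2}+\lambda_j^{1/3}\|f_j\|_{L^2_tL^2}+\lambda_j^{1/2}\|(a_j,b_j)\|_{L^2_tL^2}\\
\le C_T\big(\|f_j(0)\|+\|G_j\|_{L^2_tL^2}+\lambda_j^{-1/3}\|h_j\|_{L^2_tL^2}\big).
\end{multline*}
The constant is uniform for $T\le1$.
\end{lem}

\begin{proof}
By Plancherel's theorem we may fix $\xi$, and we drop hats and indices. Existence and the energy identity follow from the Galerkin method in the form domain of $\cL$. Uniqueness follows by testing against $S_\xi(t_1-t)^*e_\eta$. On an interval $I$ starting at $t_0$, the energy identity gives
\begin{equation}\label{en}
\|f\|_{L^\infty_IL^2}+\|Af\|_{L^2_IL^2}\lesssim\|f(t_0)\|+\|G\|_{L^2_IL^2}+|I|^{1/2}\|h\|_{L^2_IL^2}.
\end{equation}
This settles $|\xi|\le1$. From now on let $\lambda=|\xi|\ge1$.

Extend $G,h$ by zero to $t>T$. Let $t_k=k\lambda^{-2/3}$ and $I_k=[t_k,t_{k+1}]$. By \eqref{semi}, $\|S_\xi(\lambda^{-2/3})\|\le e^{-c}$. Applying \eqref{en} to the inhomogeneous part, we obtain
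\[
\|f(t_{k+1})\|\le e^{-c}\|f(t_k)\|+Cd_k,\qquad d_k=\|G\|_{L^2_{I_k}L^2}+\lambda^{-1/3}\|h\|_{L^2_{I_k}L^2}.
\]
Thus $\sum_k\|f(t_k)\|^2\lesssim\|f(0)\|^2+\sum_kd_k^2$. Squaring \eqref{en} on $I_k$ and summing over $k$ bounds the first three terms.

For the moments, define
\[
\mathsf M_0(t)g=\big\langle g,S_\xi(t)^*[(1,v)\sM]\big\rangle,\qquad \mathsf M_1(t)G=\sum_k\big\langle G_k,A_kS_\xi(t)^*[(1,v)\sM]\big\rangle .
\]
Duhamel's formula reads
\begin{equation}\label{duh}
(a,b)(t)=\mathsf M_0(t)f(0)+\int_0^t\big(\mathsf M_1(t-t')G(t')+\mathsf M_0(t-t')h(t')\big)\dd t'.
\end{equation}
Let $e\in\{0,1\}$. By \eqref{coh}, each component of $\mathsf M_e(t)g$ is a finite sum of terms
\[
c(t)\int g\,p(v)\sM\,e^{-i\tau\xi\cdot v}\dd v,\qquad |c(t)|\lesssim(1+\lambda t)^e(1+\lambda t^2)e^{-c_T\lambda^2t^3},
\]
with $p\in\{1,v_1,\dots,v_d\}$. Put $\varpi(t)=1+\lambda^{2/3}t$. Then $\varpi(t)|c(t)|\le C_T\lambda^{e/3}$. The integral is the one-dimensional Fourier transform, at the point $\lambda\tau(t)$, of the marginal of $gp\sM$ in the direction $\xi/|\xi|$. By the Cauchy-Schwarz inequality, this marginal has $L^2(\R)$ norm at most $C\|g\|$. Since ${\rm d}t\le e^T{\rm d}\tau$, Plancherel's theorem gives
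\[
\int_0^T\varpi(t)^2|\mathsf M_e(t)g|^2\dd t\le C_T\lambda^{2e/3-1}\|g\|^2 .
\]
This bounds the first term of \eqref{duh}. For the other two, we use $\int_0^\infty\varpi^{-2}=\lambda^{-2/3}$ and the Cauchy-Schwarz inequality:
\begin{align*}
\int_0^T\Big|\int_0^t\mathsf M_e(t-t')g(t')\dd t'\Big|^2\dd t
&\le\lambda^{-2/3}\int_0^T\!\!\int_{t'}^T\varpi(t-t')^2|\mathsf M_e(t-t')g(t')|^2\dd t\dd t'\\
&\le C_T\lambda^{2(e-1)/3-1}\|g\|^2_{L^2_tL^2}.\qedhere
\end{align*}
\end{proof}

Now let $T\le1$. Given a vector field $w(t,x)$ and a scalar $\alpha(t,x)$, consider
\begin{equation}\label{VK}
\K f=A^*\cdot(\G f+G)+h,\qquad \G f:=wf-\alpha Af,\qquad f(0)=f_0 .
\end{equation}
Estimate \eqref{key} below is the main step of the paper.

\begin{prop}\label{Pkin}
Suppose that $\eps=\|(w,\alpha)\|_{\tL^\infty\B_1}$ is sufficiently small.

{\rm(i)} Let $0\le s\le1$. If the right-hand side below is finite, then \eqref{VK} has a unique solution in $E(\B_0)$, and
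\begin{equation}\label{k1}
\|f\|_{E(\B_s)}+\|f\|_{\tL^2\B_{s+1/3}}+\|(a,b)\|_{\tL^2\B_{s+1/2}}\lesssim\|f_0\|_{\B_s}+\|G\|_{\tL^2\B_s}+\|h\|_{\tL^2\B_{s-1/3}}.
\end{equation}
If $h=0$, then also $\|f\|_{E(Y)}\lesssim\|f_0\|_Y+\|G\|_{\tL^2Y}$ for $Y\in\sY$.

{\rm(ii)} Let $G=0$ and $h=0$. Then $\|t^2f\|_{E(\B_1)}\lesssim\|f_0\|_{\B_0}$, and for $(s,\beta)\in\Omega$,
\begin{equation}\label{key}
\|(a,b)\|_{L^1_t\B_1}\le C_{s,\beta}\|f_0\|_{\B_{s,\beta}} .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{Lprod}, $\|\G f\|_{\tL^2X}\lesssim\eps\|f\|_{E(X)}$ for $X=\B_s$ and for $X\in\sY$. Part (i) therefore follows from Lemma \ref{Lkin} by a Neumann series.

For (ii), recall Carlson's inequality $\|g\|^2_{L^1(0,T)}\le\pi\|g\|_{L^2(0,T)}\|tg\|_{L^2(0,T)}$. Applied to each block, it gives
\begin{equation}\label{carl}
\|g\|_{L^1_t\B_1}^2\lesssim\|g\|_{\tL^2\B_{1-\theta}}\|tg\|_{\tL^2\B_{1+\theta}},\qquad\theta\in\R .
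\end{equation}

\emph{Step 1: time weights.} The function $tf$ solves \eqref{VK} with zero datum and $h=f$. For $0\le s\le\frac13$, we apply \eqref{k1} to $f$ with index $s$, and then to $tf$ with index $s+\frac23$. This gives
\[
\|(a,b)\|_{\tL^2\B_{s+1/2}}+\|tf\|_{\tL^2\B_{s+1}}+\|t(a,b)\|_{\tL^2\B_{s+7/6}}\lesssim\|f_0\|_{\B_s}.
\]
Since $t^2f$ solves \eqref{VK} with $h=2tf$, the case $s=0$ and \eqref{k1} give the bound on $t^2f$. The case $s=\frac16$ and \eqref{carl} with $\theta=\frac13$ give
\begin{equation}\label{kA}
\|(a,b)\|_{L^1_t\B_1}\lesssim\|f_0\|_{\B_{1/6}}.
\end{equation}

\emph{Step 2: a commuting vector field.} Let $\Gamma_k=\tau(t)\partial_{x_k}-e^{-t}A_k^*$. Since $[\K,A_k^*]=\partial_{x_k}+A_k^*$, the operator $\Gamma_k$ commutes with $\K$. It also commutes with $A^*$. If $\mathbf e_k$ denotes the $k$th basis vector, then
\[
\Gamma_k\G f=\G\Gamma_kf-e^{-t}\alpha f\,\mathbf e_k+\tau\,(\partial_{x_k}w\,f-\partial_{x_k}\alpha\,Af).
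\]
Hence $\|\Gamma\G f\|_{\tL^2\B_0}\lesssim\eps\|(f,\Gamma f)\|_{E(\B_0)}$, by \eqref{p1}.

Assume that $f_0,A^*f_0\in\B_0$. If $g$ is a term of the Neumann series, the blocks of $\Gamma g$ belong to $L^2_tL^2$, so Lemma \ref{Lkin} applies to them. The series therefore converges in the norm $\|(f,\Gamma f)\|_{E(\B_0)}$. Moreover, the moments of $f$ and of $\Gamma f$ are bounded in $\tL^2\B_{1/2}$ by $C\|f_0\|_{\B_{0,1}}$. Now
\[
\langle\Gamma_kf,\sM\rangle=\tau\,\partial_{x_k}a,\qquad\langle\Gamma_kf,v\sM\rangle=\tau\,\partial_{x_k}b-e^{-t}a\,\mathbf e_k,
\]
and $\tau\sim t$ on $[0,1]$. Thus $\|t(a,b)\|_{\tL^2\B_{3/2}}\lesssim\|f_0\|_{\B_{0,1}}$. By \eqref{k1} with $s=0$ and \eqref{carl} with $\theta=\frac12$,
\begin{equation}\label{kB}
\|(a,b)\|_{L^1_t\B_1}\lesssim\|f_0\|_{\B_0}^{1/2}\|f_0\|_{\B_{0,1}}^{1/2}.
\end{equation}

\emph{Step 3: superposition.} The map $f_0\mapsto f$ is linear and continuous from $\B_0$ to $E(\B_0)$. It therefore suffices to treat each datum $g=\dot\Delta_jf_0$ and to sum over $j$. For $j\le0$ we use \eqref{kA}.

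Let $j>0$, and let $\pi_k$, $k\ge0$, be the spectral projection of $(1-\cL)^{1/2}$ onto $[2^k,2^{k+1})$. Apply \eqref{kB} to each $\pi_kg$ with $k\le j/3$, and \eqref{kA} to $\sum_{k>j/3}\pi_kg$. The contribution of $g$ to $\|(a,b)\|_{L^1_t\B_1}$ is then at most
\[
C2^{jd/2}\Big(\sum_{0\le k\le j/3}2^{k(\frac12-\beta)}+2^{j(\frac16-\frac\beta3)}\Big)\|(1-\cL)^{\beta/2}g\|.
\]
The bracket is of order $2^{j(1-2\beta)/6}$ if $\beta<\frac12$, of order $j$ if $\beta=\frac12$, and of order $1$ if $\beta>\frac12$. For $(s,\beta)\in\Omega$ it is thus $O(2^{js})$, and \eqref{key} follows.
\end{proof}

\section{Local Existence, Uniformly in the Viscosity}

Let $c=\sqrt{P'(\rho)}$ be the sound speed, and put $q=\int_1^\rho\sqrt{P'(z)}\,z^{-1}\dd z$ and $V=(q,u)$. Since $q-c_*\varrho$ is quadratic, \eqref{quad} allows us to pass between $q$ and $\varrho$ in all norms below. System \eqref{S1} becomes
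\begin{equation}\label{S2}
\F_VV=(0,b+Q(V,f)),\qquad\K f=A^*\cdot(\G f+w\sM),
\end{equation}
where $w=\kappa u$, $\alpha=\kappa-1$, $Q(V,f)=(\frac\kappa\rho-1)(b-u)-\frac\kappa\rho au$, and
\[
\F_{\bar V}V=\big(\partial_tq+\bar u\cdot\nabla q+\bar c\dv u,\ \ \partial_tu+\bar u\cdot\nabla u+\bar c\,\nabla q+u-\mu\bar\rho^{-1}\Delta_\nu u\big).
\]
Barred coefficients are evaluated at $\bar V$.

\subsection{The linear fluid equations}
Given an integer $J\ge0$, the superscripts $L$ and $H$ restrict a norm to $j\le J$ and $j>J$, respectively.

\begin{lem}\label{Lfl}
Let $I=[0,T]$ and $X\in\sY\cup\{Z\}$. Assume that $\eps=\|\bar V\|_{\tL^\infty\B_1}$ is small, depending on $\max\{1,T\}$. If $V\in E(X)$ solves $\F_{\bar V}V=\mathcal S$, then
\begin{align}
\|V\|_{E(X)}&\le C\big(\|V(0)\|_X+\|\mathcal S\|_{\tL^1X}\big),\label{f1}\\
\|V(T)\|^H_X&\le Ce^{-c_0T}\|V(0)\|_X+C\|\mathcal S\|^H_{\tL^1X}+C_T\,\eps\|V\|_{E(X)}.\label{f2}
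\end{align}
Here $C,c_0>0$ do not depend on $T$ or $J$. For $V(0)\in X\cap\B_0$ and $\mathcal S\in\tL^1X\cap\tL^1\B_0$, there is a solution in $E(X)\cap E(\B_0)$.
\end{lem}

\begin{proof}
We have $\F_{\bar V}V_j=\mathcal S_j+C_j$, where $C_j$ is a sum of commutators. We use \eqref{p3} with $h=V$ and, for the viscous term, with $h=\mu\nabla u$. Since $\mu\le\sqrt\mu$, this gives $\|(C_j)\|_{\tL^1X}\le C_T\eps\|V\|_{E(X)}$. The first-order part of $\F_{\bar V}$ is symmetric, so integration by parts yields
\[
\frac12\ddt\|V_j\|^2+\|u_j\|^2+\frac\mu2\|\nabla u_j\|^2\le C\eps\|V_j\|^2+\|\mathcal S_j+C_j\|\|V_j\|.
\]
Integrating, summing over $j$ and absorbing the terms with $\eps$, we get \eqref{f1}.

For $j\ge0$, the equations and Bernstein's inequality give
\[
\ddt\,2^{-2j}\!\int u_j\cdot\nabla q_j\dd x+c_1\|q_j\|^2\le C\big(\|u_j\|^2+\mu^2\|\nabla u_j\|^2+\eps\|V_j\|^2+\|\mathcal S_j+C_j\|\|V_j\|\big)
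\]
with $c_1>0$. Add a small multiple of this inequality to the previous one. We obtain a functional $\ell_j\sim\|V_j\|$ with $\ddt\ell_j^2+2c_0\ell_j^2\le C\|\mathcal S_j+C_j\|\ell_j$, and \eqref{f2} follows.

For existence, project the equation onto the frequencies $n^{-1}\le|\xi|\le n$. The result is a linear ordinary differential equation in $L^2$, to which the proof of \eqref{f1} applies unchanged. A weak limit as $n\to\infty$ is a solution. Its blocks are continuous because $\partial_tV_j\in L^1_tL^2$.
\end{proof}

\subsection{The nonlinear problem}
For two solutions with viscosities $\mu$ and $\mu'$, put
\[
p_I(Y)=|\mu-\mu'|\,\|(\nabla u',\nabla^2u')\|_{\tL^2_IY}.
\]
The $E$ norm of their difference is taken with the viscosity $\mu$.

\begin{prop}\label{Ploc}
Let $(s,\beta)\in\Omega$. There is $T_0\in(0,1]$ such that, if $\eps=\|(\varrho_0,u_0)\|_{\B_1}+\|f_0\|_{\B_{s,\beta}}$ is sufficiently small, then \eqref{S1} has a unique strong solution on $I=[0,T_0]$. It satisfies
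\begin{gather}
\|(\varrho,u)\|_{E(\B_1)}+\|f\|_{E(\B_{\min\{s,1\}})}+\|t^2f\|_{E(\B_1)}\le C\eps,\label{l1}\\
\|U\|_{E(X)}\le C\|U_0\|_X,\qquad X\in\sY\cup\{Z\}.\label{l2}
\end{gather}
Two such solutions with data in $Y\in\sY$ satisfy
\begin{equation}\label{l3}
\|\delta U\|_{E(Y)}\le C\big(\|\delta U_0\|_Y+p_I(Y)\big).
\end{equation}
\end{prop}

\begin{proof}
Let $\|\bar V\|_{\tL^\infty\B_1}\le K\eps$, with $K\ge1$ to be chosen. Define $f$ by the second equation of \eqref{S2}, with $w,\alpha$ computed from $\bar V$. Then define $V$ by $\F_{\bar V}V=(0,b+Q(\bar V,f))$. Both take the prescribed initial values.

Split $f$ into the part generated by $f_0$ and the part generated by $G=w\sM$. Apply Proposition \ref{Pkin} to the first part, and \eqref{k1} with $s=1$ to the second:
\[
\|f\|_{E(\B_{\min\{s,1\}})}+\|t^2f\|_{E(\B_1)}+\|(a,b)\|_{L^1_t\B_1}\le C(1+KT_0^{1/2})\eps .
\]
Since $\B_1$ is an algebra, \eqref{f1} gives $\|V\|_{E(\B_1)}\le C(1+KT_0^{1/2}+K^2\eps)\eps$. This is at most $K\eps$ if $K=3C$ and $T_0,\eps$ are small. So the map $\bar V\mapsto V$ preserves the ball.

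For two such constructions, the differences satisfy
\begin{align*}
\K\,\delta f&=A^*\cdot\big(\G\,\delta f+\delta w\,\sM+\delta w\,f'-\delta\alpha\,Af'\big),\\
\F_{\bar V}\,\delta V&=(0,\delta b)+\mathcal S,\qquad\mathcal S=(0,\delta Q)-(\F_{\bar V}-\F'_{\bar V'})V',
\end{align*}
where $\F'$ has viscosity $\mu'$. The viscous part of $\mathcal S$ is
\[
\mu'\,\delta(\bar\rho^{-1})\,\Delta_\nu u'+(\mu-\mu')\bar\rho^{-1}\Delta_\nu u' .
\]
Both $\nabla V'$ and $\mu'\nabla^2u'$ are $O(\eps)$ in $\tL^1\B_0$. By \eqref{p1}, therefore,
\begin{equation}\label{src}
\|\mathcal S\|_{\tL^1Y}\lesssim\eps\big(\|\delta\bar V\|_{\tL^\infty Y}+\|\delta f\|_{E(Y)}\big)+p_I(Y).
\end{equation}
Proposition \ref{Pkin}(i) and \eqref{f1} now give
\begin{equation}\label{con}
\|(\delta V,\delta f)\|_{E(Y)}\le C\|\delta U_0\|_Y+Cp_I(Y)+C(T_0^{1/2}+\eps)\|\delta\bar V\|_{\tL^\infty Y}.
\end{equation}
We choose $T_0$ and $\eps$ so that the last coefficient is at most $\frac12$.

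By Fatou's lemma the ball is complete for the norm $\tL^\infty\B_0$, and by \eqref{con} the map is a contraction in that norm. Its fixed point is a strong solution satisfying \eqref{l1}. Next, take $U'=0$ in \eqref{con} and start the iteration from $\bar V=0$. The iterates remain bounded by $C\|U_0\|_Y$ in $E(Y)$, which gives \eqref{l2} for $X\in\sY$. Applying \eqref{con} to two fixed points gives \eqref{l3}.

If $U_0\in Z$, then $f\in E(\B_1)$ by \eqref{k1}. Lemmas \ref{Lkin} and \ref{Lfl}, together with \eqref{quad}, give
\[
\|U\|_{E(Z)}\lesssim\|U_0\|_Z+(T_0^{1/2}+\eps)\|U\|_{E(Z)} .
\]
This proves \eqref{l2} for $X=Z$, after decreasing $T_0$ and $\eps$ if necessary.

It remains to prove uniqueness. The difference estimate used only the smallness of the fluid components in $E(\B_1)$ and of the particle components in $E(\B_0)$. Consider these norms for an arbitrary strong solution on $[t_1,t_2]$. By dominated convergence in $j$, they tend to the corresponding norms of $U(t_1)$ as $t_2\downarrow t_1$. Hence a strong solution that agrees with a small one at time $t_1$ also agrees with it slightly later. This proves uniqueness, both here and in Theorem \ref{T1}.
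\end{proof}

\begin{rem}\label{Rit}
Fix $T\ge1$, and apply Proposition \ref{Ploc} finitely many times with $(s,\beta)=(1,0)$. If $\|U_0\|_{\B_1}$ is small, depending on $T$, then the solution exists on $[0,T]$. Estimates \eqref{l2}, \eqref{l3} and \eqref{src} hold on this interval with constants $C_T$.
\end{rem}

\section{Analysis of the Low and High Frequencies}

Let $m=\rho u$ and $W=(c_*\varrho,m,f)$. The difference $W-(V,f)$ is quadratic, so the norms of $U$, $W$ and $(V,f)$ are equivalent for small solutions. The same is true of differences in $Y\in\sY$. Define
\[
DW=Af-m\sM,\qquad D^*G=\big(0,-\langle G,\sM\rangle,A^*\cdot G\big).
\]
Then \eqref{S1} takes the form
\begin{equation}\label{S3}
\partial_tW+\mathcal TW+D^*DW=D^*G+(0,\dv\Sigma,0),
\end{equation}
where
\begin{align*}
\mathcal TW&=(c_*\dv m,\ c_*^2\nabla\varrho-\mu\Delta_\nu m,\ v\cdot\nabla f),\qquad G=(w-m)\sM+\G f,\\
\Sigma&=-m\otimes u-\big(P(\rho)-P(1)-c_*^2\varrho\big){\rm Id}-\mu\big(\nabla(\varrho u)+\nu\dv(\varrho u){\rm Id}\big).
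\end{align*}
Let $\Pi$ be the orthogonal projection onto $\ker D$, and put $W^\perp=W-\Pi W$. Then
\begin{equation}\label{gap}
\|DW\|^2=\|b-m\|^2+\|A\{\mathbf I-\mathbf P\}f\|^2\ge\|b-m\|^2+2\|\{\mathbf I-\mathbf P\}f\|^2=2\|W^\perp\|^2 .
\end{equation}

\subsection{Linear analysis at bounded frequencies}
Let $\mathbb L(\xi)=-\mathcal T(\xi)-D^*D$.

\begin{lem}\label{Llow}
Fix $T\ge1$ and $J\ge0$. There are $C,c>0$ such that $\|e^{t\mathbb L(\xi)}\|\le Ce^{-c|\xi|^2t}$ for $|\xi|\le2^{J+2}$. If $W$ solves the linear equation \eqref{S3} with $W(0)=0$ and with given sources $G,\Sigma$ supported in $0\le t\le T$, then for these $\xi$ and for $t\ge T$,
\[
\|\widehat W(t,\xi)\|\le C\big(|\xi|e^{-c|\xi|^2t}+e^{-ct}\big)\Big(\int_0^T\|(\widehat G,\widehat\Sigma)(t',\xi)\|^2\dd t'\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
We drop the hats and first consider the homogeneous equation. Put $\mathfrak d=\|DW\|$, so that $\ddt\|W\|^2+2\mathfrak d^2\le0$. By \eqref{gap}, the matrix $\Theta=\langle f,(v\otimes v-{\rm Id})\sM\rangle$ is $O(\mathfrak d)$. Taking moments, we find
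\begin{gather*}
\dot\varrho=-i\xi\cdot m,\qquad\dot m=-ic_*^2\xi\varrho+O(\mathfrak d+|\xi||m|),\qquad\dot a=-i\xi\cdot b,\\
\dot b=-i\xi a+O(\mathfrak d),\qquad\dot\Theta=-i(\xi\otimes b+b\otimes\xi)+O(\mathfrak d).
\end{gather*}
Let $\mathcal I_1=\re\big(i(\xi\otimes b):\overline\Theta\big)$ and $\mathcal I_2=\re(ia\,\xi\cdot\overline b+i\varrho\,\xi\cdot\overline m)$. Since $|m|\le|b|+\mathfrak d$,
\begin{align*}
\dot{\mathcal I}_1&\le-|\xi|^2|b|^2+C|\xi|(|a|+|b|)\mathfrak d+C\mathfrak d^2,\\
\dot{\mathcal I}_2&\le-c|\xi|^2(|a|^2+|\varrho|^2)+C|\xi|^2|b|^2+C\mathfrak d^2 .
\end{align*}
Take $K$ large and then $\epsilon$ small. The functional $\mathcal E=\|W\|^2+\epsilon(K\mathcal I_1+\mathcal I_2)$ is equivalent to $\|W\|^2$ and satisfies $\dot{\mathcal E}\le-c|\xi|^2\mathcal E$. This proves the first assertion. We may assume that $c|\xi|^2\le\frac12$.

Next, $\|\mathcal TW\|\lesssim|\xi|(\|W\|+\|DW\|)$. By \eqref{gap} and the spectral theorem,
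\[
\|\mathcal Te^{-tD^*D}(1-\Pi)\|\lesssim|\xi|(1+t^{-1/2})e^{-t}.
\]
We insert this into $e^{t\mathbb L}=e^{-tD^*D}-\int_0^te^{(t-t')\mathbb L}\mathcal Te^{-t'D^*D}\dd t'$ and obtain
\begin{equation}\label{perp}
\|e^{t\mathbb L}(1-\Pi)\|\lesssim e^{-2t}+|\xi|e^{-c|\xi|^2t}.
\end{equation}

For the inhomogeneous equation, let $\mathfrak s$ be the $L^2_t$ norm of the sources. On $[0,T]$, the energy estimate gives $\|W\|_{L^\infty_t}+\|DW\|_{L^2_t}\lesssim\mathfrak s$. Since $\Pi D^*=0$, we have $\partial_t\Pi W=-\Pi\mathcal TW+\Pi(0,i\Sigma\xi,0)$. Hence $\|\Pi W(T)\|\lesssim|\xi|\mathfrak s$. It remains to propagate $\Pi W(T)$ by the first assertion, and $W^\perp(T)$ by \eqref{perp}.
\end{proof}

\subsection{Contraction at high frequencies}

\begin{lem}\label{Lhigh}
There are $T\ge1$ and $J\ge0$ with the following property. Let $U,U'$ be solutions on $I=[0,T]$ whose data belong to $X$ and are sufficiently small in $\B_1$. Suppose that $X\in\sY$, or that $X=Z$ and $U'=0$. Then
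\[
\|\delta W(T)\|^H_X\le\tfrac14\|\delta W(0)\|_X+Cp_I(X).
\]
\end{lem}

\begin{proof}
Let $\eps$ bound the data in $\B_1$, and put $\mathsf d=\|\delta W(0)\|_X+p_I(X)$. By Remark \ref{Rit}, $\|\delta U\|_{E(X)}\le C_T\mathsf d$. We have
\[
\K\,\delta f=A^*\cdot\delta(\G f)+h,\qquad h=\delta w\cdot v\sM,
\]
with $\|\delta(\G f)\|_{\tL^2X}\le C_T\eps\mathsf d$ and $\|h\|_{\tL^2X}\le C_T\mathsf d$. Lemma \ref{Lkin}, together with \eqref{semi} for the free part of $\delta f(T)$, gives
\[
\|\delta b\|^H_{\tL^1X}\le C_T2^{-J/2}\mathsf d,\qquad\|\delta f(T)\|_X^H\le C_T(2^{-J/3}+\eps)\mathsf d .
\]
Also $\F_V\delta V=(0,\delta b)+\mathcal S$ with $\|\mathcal S\|_{\tL^1X}\le C_T(\eps\mathsf d+p_I(X))$. This follows from \eqref{src} if $X\in\sY$, and from \eqref{quad} if $X=Z$. Now apply \eqref{f2}, and recall that $W-(V,f)$ is quadratic:
\[
\|\delta W(T)\|^H_X\le\big(Ce^{-c_0T}+C_T2^{-J/3}+C_T\eps\big)\mathsf d+C_Tp_I(X).
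\]
Choose first $T$, then $J$, and finally $\eps$.
\end{proof}

\subsection{Large-time estimates}
From now on, $T$ and $J$ are those of Lemma \ref{Lhigh}. Let $t_k=T_0+kT$ and $I_k=[t_k,t_{k+1}]$.

\begin{prop}\label{Pglob}
There are $\eps,C>0$, independent of $N$, with the following property. Let $U,U'$ be strong solutions on $[t_0,t_N]$ such that
\begin{equation}\label{boot}
\|(U,U')(t_k)\|_{\B_1}\le\eps(1+k)^{-1/2},\qquad0\le k<N .
\end{equation}
If $Y\in\sY$ and $U(t_0),U'(t_0)\in Y$, then for $n\le N$,
\begin{equation}\label{g1}
\|\delta U(t_n)\|_Y\le C\|\delta U(t_0)\|_Y+C\max_{k<N}(1+k)^{1/2}p_{I_k}(Y).
\end{equation}
If $-\frac d2\le\sigma\le\frac d2-1$ and $\gamma=\frac12(\frac d2+1-\sigma)$, then for $n\le N$,
\begin{equation}\label{g2}
\|U(t_n)\|_{\dot B^\sigma_{2,\infty}}+(1+n)^\gamma\|U(t_n)\|_Z\le C\|U(t_0)\|_{\dot B^\sigma_{2,\infty}\cap Z}.
\end{equation}
\end{prop}

\begin{proof}
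Let $X$ be as in Lemma \ref{Lhigh}, and put $x_k=\|\delta W(t_k)\|_X$ and $p_k=p_{I_k}(X)$. The difference $\delta W$ solves \eqref{S3} with viscosity $\mu$ and sources $\delta G$ and $\widetilde\Sigma$. Here $\widetilde\Sigma$ is the difference of the two tensors $\Sigma$, both evaluated with $\mu$, plus $(\mu-\mu')(\nabla u'+\nu\dv u'\,{\rm Id})$. Derivatives are bounded on the blocks $j\le J$. So \eqref{quad}, \eqref{boot} and Remark \ref{Rit} give
\begin{equation}\label{nl}
\|(\delta G,\widetilde\Sigma)\|^L_{\tL^2_{I_k}X}\lesssim\eps(1+k)^{-1/2}x_k+p_k .
\end{equation}

Take $X=Y$. We apply Lemma \ref{Llow} to the sources on each $I_k$, using $|\xi|e^{-c|\xi|^2t}+e^{-ct}\lesssim t^{-1/2}$. We treat the high frequencies by Lemma \ref{Lhigh}. For $1\le n\le N$, this gives
\[
x_n\le\tfrac14x_{n-1}+Cx_0+C\sum_{k<n}(n-k)^{-1/2}\big(\eps(1+k)^{-1/2}x_k+p_k\big).
\]
Since $\sum_{k<n}(n-k)^{-1/2}(1+k)^{-1/2}\lesssim1$, taking the maximum over $n$ proves \eqref{g1} for small $\eps$.

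Now let $U'=0$, $y_k=\|W(t_k)\|_{\dot B^\sigma_{2,\infty}}$ and $z_k=\|W(t_k)\|_Z$. By \eqref{g1}, $y_k\lesssim y_0$. For $n\ge1$ we have
\[
\sum_{j\le J}4^{\gamma j}e^{-c4^jn}\lesssim n^{-\gamma},\qquad\sum_{j\le J}4^{\gamma j}\big(2^je^{-c4^jn}+e^{-cn}\big)\lesssim n^{-\gamma-1/2}.
\]
Use \eqref{nl} with $X=\dot B^\sigma_{2,\infty}$ for $k<n/2$, and with $X=Z$ for $k\ge n/2$. With $\mathcal Z=\max_{k\le N}(1+k)^\gamma z_k$, we get
\begin{align*}
z_n&\le\tfrac14z_{n-1}+Cn^{-\gamma}y_0+C\eps\sum_{k<n/2}\frac{n^{-\gamma-1/2}\,y_k}{(1+k)^{1/2}}+C\eps\sum_{n/2\le k<n}\frac{z_k}{(n-k)^{1/2}(1+k)^{1/2}}\\
&\le\tfrac14z_{n-1}+C(1+n)^{-\gamma}(y_0+\eps\mathcal Z).
\end{align*}
Iteration gives $\mathcal Z\le C(z_0+y_0+\eps\mathcal Z)$, and \eqref{g2} follows. The constants are uniform in $\sigma$, because $1\le\gamma\le\frac{d+1}2$.
\end{proof}

\section{Global Existence, Vanishing Viscosity Limit and Time Decay}

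\subsection{Proof of Theorem \ref{T1}}
Proposition \ref{Ploc} gives the solution and the stated bounds on $[0,t_0]=[0,T_0]$. Thanks to the bound on $t^2f$, it also gives $\|U(t_0)\|_{\dot B^{d/2-1}_{2,\infty}\cap Z}\le C\N_0$.

We claim that, for a large constant $K$ and every $k$, the solution exists up to $t_k$ and
\begin{equation}\label{ind}
\|U(t_k)\|_{\dot B^{d/2-1}_{2,\infty}}+(1+k)\|U(t_k)\|_Z\le K\N_0 .
\end{equation}
Suppose that this holds for $k<N$. By \eqref{int}, $\|U(t_k)\|_{\B_1}\le CK\N_0(1+k)^{-1/2}$ for these $k$. If $K\eps_0$ is small, the solution extends to $t_N$ by Remark \ref{Rit}, and \eqref{boot} holds with $U'=0$. Then \eqref{g2} with $\sigma=\frac d2-1$ bounds the left-hand side of \eqref{ind} at $k=N$ by $C\N_0$, where $C$ does not depend on $K$ or $N$. Choosing $K\ge C$ and then $\eps_0$ closes the induction.

Estimate \eqref{l2} on each $I_k$ gives the stated bounds at all times, as well as
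\begin{equation}\label{Ek}
\|U\|_{E_{I_k}(\B_1)}\lesssim\N_0(1+k)^{-1/2}.
\end{equation}
Uniqueness was shown in Proposition \ref{Ploc}. The embedding $\B_0\subset L^\infty$ gives $\rho\ge\frac12$.

For positivity, note that $g=\sM+f$ solves $\partial_tg+v\cdot\nabla g=-\kappa A^*\cdot(Ag-ug)$. Locally in time, $g\in L^\infty_tL^\infty_xL^2_v$ and $Ag\in L^2_tL^\infty_xL^2_v$. Let $g_-=\max\{-g,0\}$, and let $\|\cdot\|_*$ be the $L^2_{x,v}$ norm with weight $(1+|x|^2)^{-d}$. Test the equation with $-g_-(1+|x|^2)^{-d}$; this is justified by mollifying in $x$. Since $Ag_-=-\mathbf 1_{\{g<0\}}Ag$ and $\|vg_-\|_*\lesssim\|Ag_-\|_*+\|g_-\|_*$, we obtain
\[
\ddt\|g_-\|_*^2+c\|Ag_-\|_*^2\le C\|g_-\|_*\big(\|Ag_-\|_*+\|g_-\|_*\big).
\]
By Gronwall's inequality, $g_-$ vanishes if it does initially. \qed

\subsection{Proof of Theorem \ref{T2}}
By \eqref{Ek}, hypothesis \eqref{boot} holds for every $N$. For either space $Y$ in the theorem,
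\[
p_{I_k}(Y)\lesssim|\mu-\mu'|\,\|u'\|_{\tL^\infty_{I_k}\B_1}\lesssim|\mu-\mu'|\,\N_{s,\beta}(U_0')(1+k)^{-1/2}.
\]
By \eqref{l1}, the same bound with $k=0$ holds on $[0,T_0]$. We apply \eqref{l3} on $[0,T_0]$, then \eqref{g1}, and then \eqref{l3} on each $I_k$. This proves \eqref{lip}.

Next take $U=U^0$, $U'=U^\mu$ and the space $\B_0$. Then $p_I(\B_0)\lesssim\mu^{1/2}\|(\varrho^\mu,u^\mu)\|_{E_I(\B_1)}$, and the same argument gives the bound $C\N_0\mu^{1/2}$.

Finally, suppose that \eqref{lower} fails, so that $\delta U=U^\mu-U^0$ is $o(\mu)$ in $L^\infty_tY$ along a sequence $\mu\to0$. Subtracting the momentum equations gives
\[
\mu\Delta_\nu u^\mu=\partial_t\,\delta m+\dv\delta(m\otimes u)+\nabla\,\delta P-\delta\big(\kappa(b-u-au)\big).
\]
By \eqref{quad}, each difference on the right is $o(\mu)$ in $L^\infty_tY$, hence in the sense of distributions. Dividing by $\mu$ and passing to the limit, we find $\Delta_\nu u^0=0$. Since $\Delta_\nu$ is elliptic, all blocks of $u^0$ vanish, and so $u^0\equiv0$. \qed

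\subsection{Proof of Theorem \ref{T3}}
By \eqref{l2} and \eqref{g2},
\begin{equation}\label{d0}
\|U\|_{E_{I_k}(\dot B^\sigma_{2,\infty})}+(1+k)^\gamma\|U\|_{E_{I_k}(Z)}\lesssim\N_\sigma .
\end{equation}
Interpolation by \eqref{int} gives \eqref{dec1}.

For \eqref{dec2}, let $\Xi=m\otimes u+(P(\rho)-P(1)){\rm Id}-\mu(\nabla u+\nu\dv u\,{\rm Id})$ be the full momentum flux. Then
\[
\partial_tW+D^*DW=D^*G-(c_*\dv m,\ \dv\Xi,\ v\cdot\nabla f).
\]
Pair the $j$th block with $W_j^\perp$. By \eqref{gap}, $\|DW_j\|$ controls both $W_j^\perp$ and $v$ times its kinetic component. Therefore
\[
\ddt\|W_j^\perp\|^2+2\|W_j^\perp\|^2\lesssim\|G_j\|^2+4^j\|(m_j,\Xi_j,f_j)\|^2 .
\]
Integrating and summing over $j$, we get for $t\in I_n$
\[
\|W^\perp(t)\|_{\dot B^l_{2,1}}\lesssim e^{-n}\N_\sigma+\sum_{k\le n}e^{-(n-k)}\Big(\|G\|_{\tL^2_{I_k}\dot B^l_{2,1}}+\|(m,\Xi,f)\|_{\tL^2_{I_k}\dot B^{l+1}_{2,1}}\Big).
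\]
For $X=\dot B^\sigma_{2,\infty}$ and $X=Z$, estimates \eqref{quad} and \eqref{Ek} give
\[
(1+k)^{1/2}\big(\|G\|_{\tL^2_{I_k}X}+\|\varrho u\|_{\tL^\infty_{I_k}X}\big)+\|(m,\Xi,f)\|_{\tL^2_{I_k}X}\lesssim\|U\|_{E_{I_k}(X)} .
\]
By \eqref{d0} and \eqref{int}, the bracket in the sum is $O(\N_\sigma(1+k)^{-(l+1-\sigma)/2})$. So is $\|\varrho u\|_{\dot B^l_{2,1}}$ on $I_k$. Since $b-u=b-m+\varrho u$, the last equality in \eqref{gap} now gives \eqref{dec2}. \qed

\section{Sharpness of the Particle Regularity}

In this section we prove Theorem \ref{T4}. The norm $\N_{s,\beta}$ increases with $s$, so we may assume that $s>-1$. Let $\lambda$ be a large parameter and put $t_*=\lambda^{-2/3}$. An amplitude $\Lambda$ will be fixed in terms of $K$, and then we let $\lambda\to\infty$.

\subsection{The initial data}
Choose an even, nonzero $\psi\in C_c^\infty(-c_*/2,c_*/2)$ with $\psi\ge0$ and $\widehat\psi\ge0$; a convolution square will do. Let $\Psi(z)$ be the average of $\psi(Rz)$ over $R\in\mathcal D$, where
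\[
\mathcal D=\begin{cases}\{\log\lambda\},&s<0,\\ \{\lambda^{1/3}\},&s\ge0,\ 6s+2\beta<1,\\ 2^{\mathbb N}\cap[\lambda^{1/6},\lambda^{1/3}],&(s,\beta)=(0,\frac12).\end{cases}
\]
In all three cases $\Psi\ge0$ and $\widehat\Psi\ge0$. As $\lambda\to\infty$,
\begin{equation}\label{Psi}
\lambda^s\|\Psi\|_{H^\beta}+\|\Psi\|_{L^1\cap L^2}\to0,\qquad\int_0^{\lambda^{1/3}/2}\widehat\Psi\ge\int_0^{1/2}\widehat\psi>0 .
\end{equation}
In the first two cases, the limit follows from $\|\psi(R\,\cdot)\|_{H^\beta}\lesssim R^{\beta-1/2}$. In the third case, for $R\le R'$,
\[
|(\psi(R\,\cdot),\psi(R'\cdot))_{H^{1/2}}|\le\|\psi(R\,\cdot)\|_{H^1}\|\psi(R'\cdot)\|_{L^2}\lesssim(R/R')^{1/2},
\]
so that $\|\Psi\|^2_{H^{1/2}}\lesssim1/\#\mathcal D\to0$.

Let $\omega=\omega(\xi)={\rm sgn}(\xi_1)\,\xi/|\xi|$. This function is even, and $\omega\equiv1$ if $d=1$. Fix an even, nonzero, nonnegative $\zeta_0\in C_c^\infty(\{1<|\xi|<2,\ \xi_1\ne0\})$. We choose two more functions as follows.
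\begin{itemize}
\item If $d\ge2$, let $\zeta=\zeta_0$, and let $0\le\chi\in C_c^\infty(1,2)$ satisfy $\int_{\R^{d-1}}\chi(|v'|^2)\dd v'=1$.
\item If $d=1$, let $\chi=1$. Let $0\le\zeta\in C_c^\infty(\R)$ be even and positive on $[-2,2]$, with nonnegative inverse Fourier transform.
\end{itemize}
Define $f_0$ by
\begin{equation}\label{data}
\sM\,\widehat f_0(\xi,v)=\Lambda\lambda^{-d}\zeta(\xi/\lambda)\,e^{ic_*t_*\xi\cdot\omega}\,\frac{\Psi(v\cdot\omega-c_*)}{v\cdot\omega}\,\chi\big(|v|^2-(v\cdot\omega)^2\big).
\end{equation}
Then $f_0$ is a real Schwartz function, and its support in $v$ lies in a fixed compact set. We have
\[
\|(1-\cL)^{\beta/2}\widehat f_0(\xi)\|\lesssim\Lambda\lambda^{-d}\zeta(\xi/\lambda)\|\Psi\|_{H^\beta}.
\]
This is clear for even integers $\beta$, and follows in general by interpolation. Consequently
\[
\|f_0\|\lesssim\Lambda\lambda^{-d/2},\qquad\N_{s,\beta}(0,0,f_0)\lesssim\Lambda\big(\lambda^{-1}+\lambda^s\|\Psi\|_{H^\beta}\big)\to0 .
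\]

If $d=1$, then $f_0\ge0$ by the choice of $\zeta$. If $d\ge2$, let $\vartheta$ be the angle between $v$ and $\omega$. On the support of $\chi$ we have $|\partial_\vartheta(v\cdot\omega)|=|v|\sin\vartheta\ge1$. Integrating \eqref{data} in polar coordinates therefore gives $\|f_0\|_{L^\infty}\lesssim\Lambda\|\Psi\|_{L^1}\to0$. In both cases $M+\sM f_0\ge0$ for large $\lambda$.

\subsection{The resonant acoustic wave}
Let $\widehat f^{\,\flat}(t)=S_\xi(t)\widehat f_0$, and let $b^\flat$ be the momentum of $f^\flat$. Put $k=\xi\cdot\omega=\pm|\xi|$ and
\[
\widehat z^{\,\flat}(\xi)=\int_0^{t_*}e^{-ic_*k(t_*-t)}\,\omega\cdot\widehat b^{\,\flat}(t,\xi)\dd t .
\]
Let $\lambda\le|\xi|\le2\lambda$. By \eqref{coh} and \eqref{data},
\[
\omega\cdot\widehat b^{\,\flat}=\Lambda\lambda^{-d}\zeta(\xi/\lambda)\,e^{ic_*k(t_*-\tau)}e^{-|\xi|^2\phi}\Big(e^{-t}\widehat\Psi(|\xi|\tau)+O\big(\lambda t^2\|\Psi\|_{L^1}\big)\Big).
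\]
Since $|k(t-\tau)|\le\lambda t^2$ and $\lambda t_*^3=\lambda^{-1}$, it follows that
\[
\widehat z^{\,\flat}=\Lambda\lambda^{-d}\zeta(\xi/\lambda)\Big(\int_0^{t_*}e^{-|\xi|^2\phi}\,\widehat\Psi(|\xi|\tau)\,e^{-t}\dd t+O\big(\lambda^{-1}\|\Psi\|_{L^1}\big)\Big).
\]
On $[0,t_*]$ we have $|\xi|^2\phi\le\frac43$ and $e^{-t}{\rm d}t={\rm d}\tau$. Moreover $|\xi|\tau(t_*)\ge\lambda^{1/3}/2$. By \eqref{Psi}, the integral is at least $c/\lambda$, while the error is $o(1/\lambda)$. Hence, for large $\lambda$,
\begin{equation}\label{res}
\lambda\re\int\zeta_0(\xi/\lambda)\,\widehat z^{\,\flat}(\xi)\dd\xi\ge c_2\Lambda,
\end{equation}
where $c_2>0$ is independent of $\Lambda$, $K$ and $\lambda$.

\subsection{Proof of Theorem \ref{T4}}
Suppose that a strong solution with datum $(0,0,f_0)$ satisfies $\|\nabla(\varrho,u)\|_{L^\infty}\le K$ on $[0,t_*]$. In this subsection, $C$ and the implicit constants may depend on $K$ and $\Lambda$, but not on $\lambda$.

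As long as $\|(\varrho,u)\|_{L^\infty}\le\frac12$, the $L^2$ energy estimates for \eqref{S2} read
\[
\ddt\|V\|^2\lesssim\|V\|(\|V\|+\|f\|),\qquad\ddt\|f\|^2+c\|Af\|^2\lesssim\|V\|^2+\|f\|^2 .
\]
To justify their use, we perform them with the weight $(1+|\epsilon x|^2)^{-d}$, apply Gronwall's inequality and let $\epsilon\to0$. We obtain
\begin{equation}\label{crude}
\|f\|_{L^\infty_tL^2}+\|Af\|_{L^2_tL^2}\lesssim\lambda^{-d/2},\qquad\|(\varrho,u)\|_{L^\infty_tL^2}\lesssim t_*\lambda^{-d/2}.
\end{equation}
The inequality $\|g\|_{L^\infty}\lesssim\|g\|^{2/(d+2)}\|\nabla g\|_{L^\infty}^{d/(d+2)}$ then gives
\begin{equation}\label{crude2}
\|(\varrho,u)\|_{L^\infty}\lesssim\lambda^{-(d+4/3)/(d+2)}\le t_* .
\end{equation}
By continuity, \eqref{crude} and \eqref{crude2} hold on all of $[0,t_*]$ when $\lambda$ is large.

The function $f-f^\flat$ has zero datum and solves $\K(f-f^\flat)=A^*\cdot(\G f+w\sM)$. By \eqref{en}, \eqref{crude} and \eqref{crude2}, we get $\|b-b^\flat\|_{L^\infty_tL^2}\lesssim t_*\lambda^{-d/2}$. The same bound holds for each of the terms
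\[
u,\qquad\dv(\varrho u),\qquad u\cdot\nabla u,\qquad\Big(\frac{P'(\rho)}\rho-c_*^2\Big)\nabla\varrho,\qquad Q(V,f).
\]
Therefore $\widehat z=c_*\widehat\varrho+\omega\cdot\widehat u$ satisfies
\[
\partial_t\widehat z+ic_*k\,\widehat z=\omega\cdot\widehat b^{\,\flat}+\widehat{\mathfrak r},\qquad\widehat z(0)=0,\qquad\|\mathfrak r\|_{L^\infty_tL^2}\lesssim t_*\lambda^{-d/2}.
\]
It follows that $\|z(t_*)-z^\flat\|\lesssim\lambda^{-d/2-4/3}$. By \eqref{res} and the Cauchy-Schwarz inequality,
\[
\lambda\re\int\zeta_0(\xi/\lambda)\,\widehat z(t_*,\xi)\dd\xi\ge c_2\Lambda-C\lambda^{-1/3}.
\]

On the other hand, $\lambda\zeta_0(\xi/\lambda)\widehat z=\mathfrak m(\xi/\lambda)\cdot\widehat{\nabla(\varrho,u)}$ for a fixed symbol $\mathfrak m\in C_c^\infty$. The left-hand side above is thus at most $C_2\|\nabla(\varrho,u)(t_*)\|_{L^\infty}\le C_2K$, where $C_2$ depends only on $\mathfrak m$. With $\Lambda=2C_2K/c_2$, this is a contradiction for large $\lambda$. Since $t_*\to0$ and $\N_{s,\beta}(0,0,f_0)\to0$, the theorem is proved. \qed

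\end{document}
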